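\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\sP}{\#\mathrm{P}}
\newcommand{\FPp}{\mathrm{FP/poly}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\diag}{diag}

\title[Average-case complexity of two-spin partition functions]{The average-case complexity of calculating two-spin\\ partition functions on sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that counting the independent sets of the random graph $G(n,d/n)$ is hard for every $d>1$: if circuits of polynomial size find the exact count with probability bounded away from zero, then all of \#P has circuits of polynomial size. For $d\le 1$ the problem is easy. The same threshold holds for the hard-core model at every activity, for the Ising model in a non-zero field at every temperature, and for every non-trivial two-spin system whose parameters avoid one explicit surface. No decay of correlations is assumed. We then extend the result to the diluted $\pm J$ spin glass in a field.
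\end{abstract}

\maketitle

\section{The Two-Spin Partition Function}
\label{sec:intro}

Fix rational numbers $\beta,\gamma\ge 0$ and $\lambda>0$. For a graph $G=(V,E)$, the partition function of the \emph{two-spin system} $(\beta,\gamma,\lambda)$ is
\[
Z(G)=\sum_{\sigma\in\{0,1\}^V}\ \prod_{v\in V}\lambda^{\sigma_v}\prod_{uv\in E}B(\sigma_u,\sigma_v),
\qquad B=\begin{pmatrix}\beta&1\\1&\gamma\end{pmatrix}.
\]
Rows and columns are indexed by $0$ and $1$, and $\lambda$ is called the \emph{activity}. The \emph{Gibbs measure} of $G$ gives each $\sigma$ a probability proportional to its term in this sum.

The case $(\beta,\gamma)=(1,0)$ is the hard-core model, which at $\lambda=1$ counts the independent sets of $G$. The case $\beta=\gamma$ is the Ising model, and $\lambda=1$ then means that there is no external field. If $\beta\gamma=1$ or $\beta=\gamma=0$, then $Z(G)$ factors over vertices or components and is easily calculated, and we call the system \emph{trivial}. We call a non-trivial system \emph{biased} if
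\[
\beta+\lambda\ne 1+\gamma\lambda ,
\]
that is, if attaching a leaf to a vertex favors one of its two spins. Every hard-core model is biased, and so is every non-trivial Ising model with $\lambda\neq1$.

For non-trivial systems, calculating $Z(G)$ is \#P-hard in the worst case \citep{valiant,bg}. We ask whether it remains hard for the Erd\H{o}s--R\'enyi graph $G(n,d/n)$ with $d$ fixed. Approximation on these graphs has been studied extensively. For example, \citet{sssy} approximate the hard-core partition function in polynomial time when $\lambda<d^d/(d-1)^{d+1}$, and \citet{lssy} treat Potts antiferromagnets up to the condensation threshold.

Much less is known about exact calculation. \citet{lipton} showed that the permanent is hard on average over large finite fields, and \citet{cps} extended this to small success probabilities. The result closest to ours is due to \citet{gk}, who proved that the partition function of the Sherrington--Kirkpatrick model is hard on average. These proofs interpolate along a random curve through a worst-case instance, and they need every matrix entry or coupling to carry $\Omega(\log n)$ random bits. \citet{bbb} handle unweighted random graphs, but at a cost exponential in the degree of the counting polynomial, which suits small subgraphs such as cliques of fixed size. To our knowledge, the average-case complexity of $Z$ on $G(n,d/n)$ was open for every non-trivial two-spin system and every $d>1$.

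We settle this question for all biased systems and all $d$, under the assumption that \#P does not have circuits of polynomial size. The reduction hides a subdivided copy of a worst-case instance in the random graph. There are three difficulties. First, the copy has many edges to the rest of the graph, whose Gibbs measure may have long-range correlations. Second, a long path transmits only a faint signal, so we must amplify it by altering activities, and the queries must not reveal these alterations. Third, the amplification is never exact.

Section~\ref{sec:complexity} contains the definitions from complexity theory and the problem that we reduce from. In Section~\ref{sec:setup} we develop one tool for each difficulty and show that the copy can be hidden. The main result, Theorem~\ref{thm:main}, is proved in Section~\ref{sec:main}. Section~\ref{sec:glass} carries it over to spin glasses.

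\section{Average-case complexity}
\label{sec:complexity}

The class $\FPp$ consists of the functions computed by Boolean circuits of polynomial size. If $\sP\subseteq\FPp$, then the polynomial hierarchy collapses \citep{kl}.

\begin{defn}
The function $Z$ is \emph{easy on average at degree $d$} if there are $\epsilon>0$ and circuits of size polynomial in $n$ which, for all large $n$, output $Z(G)$ with probability at least $\epsilon$ over $G\sim G(n,d/n)$.
\end{defn}

A randomized polynomial time algorithm with this success probability yields such circuits, by fixing its coins. We write \emph{whp} for ``with probability $1-o(1)$.''

\begin{fact}
\label{fact:easy}
If $d\le1$, then $Z(G(n,d/n))$ can be calculated in polynomial time whp.
\end{fact}

\begin{proof}
Whp every component becomes a forest after at most $\log n$ vertices are deleted \citep{jklp}, namely one end of each edge outside a spanning tree. Try all spins on these vertices and use dynamic programming.
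\end{proof}

For a Boolean circuit $C$, set $\gap(C):=\sum_x(-1)^{C(x)}$. Calculating $\gap$ is \#P-hard. Twice any fixed polynomial expression in gaps and binary integers is again the gap of a circuit that can be built in polynomial time \citep{ffk}.

\begin{defn}
A \emph{procedure} is a randomized polynomial time algorithm which also receives a random advice string. The distribution of the advice may depend only on the input length, and it need not be efficiently samplable.
\end{defn}

The next lemma follows an argument of \citet{abg}.

\begin{lemma}
\label{lem:gap}
Let $\epsilon>0$. Suppose that a procedure, given any circuit $C$ with $\gap(C)\neq0$, outputs a number within $|\gap(C)|/3$ of $\gap(C)$ with probability at least $\epsilon$. Then $\sP\subseteq\FPp$.
\end{lemma}

\begin{proof}
Set $L:=\lceil5/\epsilon\rceil$ and $j:=\lceil10\log_2L\rceil$. Given circuits $C_1,\dots,C_j$ with descriptions of length $s$, let $\chi_i$ be the indicator of $\gap(C_i)\ne0$. With $K:=j(2s+1)+2$, build a circuit whose gap is
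\[
g=2\prod_{i=1}^j\Bigl(1+2^{2^iK}\gap(C_i)^2\Bigr).
\]
Every $\tilde g$ within $g/3$ of $g$ satisfies $0<\log_2\tilde g-K\sum_i2^i\chi_i<K$, so it determines $\chi$. Hence $L$ independent runs of the procedure give a list which contains $\chi$ with probability at least $0.99$. Given $\chi_1,\dots,\chi_{i-1}$, predict $\chi_i$ by a majority vote of the listed vectors that begin with these bits. A wrong prediction removes at least half of the voters. So if $\chi$ is listed, at most $\log_2L\le j/10$ predictions are wrong.

Draw $C_1,\dots,C_j$ independently from an arbitrary distribution, and draw $i$ uniformly. The prediction for $\chi_i$ is right with probability at least $0.89$. Fixing $i$, the other circuits, their indicators and all remaining randomness gives a circuit of polynomial size which decides whether $\gap(C_i)\neq0$ with this probability. By the minimax theorem, some distribution on such circuits achieves $0.89$ on every input. The majority of $O(s)$ suitable samples is then right on all inputs.

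Thus circuits of polynomial size can test whether $\gap(C)=t$. This includes testing unsatisfiability, so $\mathrm{NP}\subseteq\mathrm{P/poly}$. Finding the $t$ which passes the test is an NP search problem, and so $\gap\in\FPp$.
\end{proof}

By a \emph{cubic} we mean a sum $f$ of monomials $y_ay_by_c$ over $\mathbb{F}_2$, with repeated indices allowed. Let $\avg(f)$ be the average of $(-1)^{f(y)}$. The following observation goes back to \citet{ek}.

\begin{fact}
\label{fact:cubic}
From a circuit $C$, we can compute in polynomial time a cubic $f$ and an integer $t$ with $\gap(C)=2^t\avg(f)$.
\end{fact}

\begin{proof}
Assume that all gates are NAND gates. Take one variable for each input and two variables $g,z_g$ for each gate. Set $f:=g_{\rm out}+\sum_gz_g(g+1+g'g'')$, where $g',g''$ feed the gate $g$. Averaging over the $z_g$ removes every assignment in which some gate is wrong. Since $y^2=y$, each monomial can be written with three factors.
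\end{proof}

\section{Set-up for the reduction}
\label{sec:setup}

Fix a biased system and $d>1$. Constants may depend on these. Exchanging the two spins turns $(\beta,\gamma,\lambda)$ into the biased system $(\gamma,\beta,1/\lambda)$ and multiplies $Z(G)$ by $\lambda^{-|V|}$. We may therefore assume that $\beta>0$.

\subsection{Encoding a cubic so that errors are tolerated}
For a directed multigraph $H$ with a $2\times2$ matrix $M_e$ on each edge, define
\[
Z_H(M):=\sum_{x\in\{0,1\}^{V(H)}}\ \prod_{e=(u,v)}M_e(x_u,x_v).
\]
The entries of $M_e$ will be real polynomials in some indeterminates. For a fixed $\rho>0$, let $\|g\|$ be the sum of the absolute values of the coefficients of $g$, where a monomial of degree $i$ is counted with weight $\rho^i$. Then $\|gg'\|\le\|g\|\,\|g'\|$. The norm of a matrix is the largest norm of an entry.

Hard signed sums that tolerate local noise are known from postselected quantum computation \citep{fujii,hwm}. We give a direct construction. It combines secret sharing, as used by \citet{isw}, with the expander gadgets of \citet{py}.

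\begin{lemma}
\label{lem:robust}
There is an absolute constant $\Delta$ with the following property. From a cubic $f$ with $\avg(f)\ne0$, we can construct in polynomial time a loopless directed multigraph $H$ with degrees at most $\Delta$, an integer $h$, and matrices
\[
A_e\in\left\{\begin{pmatrix}1&0\\0&1\end{pmatrix},\begin{pmatrix}1&1\\0&1\end{pmatrix},\begin{pmatrix}1&1\\0&-2\end{pmatrix}\right\}
\]
such that, whenever $\|M_e-A_e\|\le1/(200|E(H)|)$ for all $e$,
\[
\bigl\|2^{-h}Z_H(M)-\avg(f)\bigr\|\le|\avg(f)|/3 .
\]
\end{lemma}

\begin{proof}
There is a constant $c_0>0$ and an explicit family of bounded degree graphs, of every order up to a constant factor, in which each set $S$ of at most half of the vertices has at least $c_0|S|$ outgoing edges \citep{gg}.

Let $f$ have $k$ variables, and let $R$ be the least integer above $(4+6/c_0)k$. Write each variable as a sum $y_a=x_{a,1}+\dots+x_{a,R}$ of \emph{shares}, and set $h:=kR$. Expand $f(y(x))$ into monomials, each a product of three shares. For every share take one of the graphs above, called its \emph{cluster}, orient it arbitrarily, and put the identity matrix on its edges. For every monomial take a new vertex with three outgoing edges, one to the cluster of each factor. The clusters are chosen large enough that no cluster vertex receives two such edges. Two of the three edges carry the second matrix of the lemma, and one carries the third. If their heads have values $u_1,u_2,u_3$, then summing over the new vertex gives $1-2u_1u_2u_3=(-1)^{u_1u_2u_3}$. Hence $Z_H(A)=2^h\avg(f)$.

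Let $F$ be a set of $j\ge1$ edges. Replace $A_e$ by a matrix unit for each $e\in F$, and call the resulting sum $Z_F$. We show that
\begin{equation}
\label{eq:fault}
2^{-h}|Z_F|\le12^j\,|\avg(f)|.
\end{equation}
Delete $F$ from the clusters. A non-zero term of $Z_F$ is constant on every remaining component. In each cluster call one largest component \emph{major} and the others \emph{minor}. There are at most $j$ minor components, and by expansion they have at most $2j/c_0$ vertices in total. Fix their values in one of at most $2^j$ ways. Let $x\in\{0,1\}^h$ list the values of the major components, and sum over the monomial vertices to get a number $t(x)$. A monomial vertex contributes $\pm1$ if it does not meet $F$, and at most $3$ in absolute value otherwise. So $|t(x)|\le3^j$.

At most $j+2j/c_0$ monomial vertices meet $F$ or have a neighbor in a minor component. All others contribute their intended signs. Therefore $t(x)=(-1)^{f(y(x))}g(x)$, where $g$ depends only on the shares in those exceptional monomials and the shares whose clusters contain an edge of $F$. These are at most $(4+6/c_0)j$ shares. If $j\le k$, this is fewer than $R$, so for uniform $x$ they are independent of $y(x)$. Then $|\E\,t(x)|\le3^j|\avg(f)|$. If $j>k$, then $|\E\,t(x)|\le3^j\le6^j|\avg(f)|$, because $|\avg(f)|\ge2^{-k}$. In both cases \eqref{eq:fault} follows.

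Now write each $M_e-A_e$ as a combination of four matrix units and expand $Z_H(M)$. By \eqref{eq:fault}, the norm in the lemma is at most $|\avg(f)|\sum_{j\ge1}(48/200)^j<|\avg(f)|/3$.
\end{proof}

\subsection{Removing correlations}
Conditioning on a few random spins, or applying a suitable random field, makes any measure on $\{0,1\}^V$ nearly pairwise independent \citep{montanari,rt,eldan}. We need more: correlations of order $j$ must be exponentially small in $j$, for $j$ as large as a power of $|V|$. We obtain this by choosing the field through a maximization.

\begin{lemma}
\label{lem:tilt}
Let $\mu$ be any probability measure on $\{0,1\}^V$. Let $K\ge1$, let $\delta>0$ be less than a suitable absolute constant, and suppose that $T:=\lceil K\delta^{-5}\rceil\le|V|$. Let $P$ be a uniformly random $T$-subset of $V$. With probability at least $1-\delta$, there are integer multiples $w_v\in[1/2,2]$ of $1/T$, for $v\in P$, such that the measure $\nu(\sigma)\propto\mu(\sigma)\prod_{v\in P}w_v^{\sigma_v}$ and its means $m_v:=\E_\nu\sigma_v$ satisfy
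\begin{equation}
\label{eq:moments}
\frac1{|V|^j}\sum_{v_1,\dots,v_j\in V}\Bigl(\E_\nu\prod_{i=1}^j(\sigma_{v_i}-m_{v_i})\Bigr)^2\le(4\delta)^j\qquad(1\le j\le K).
\end{equation}
\end{lemma}

\begin{proof}
Use the spins $s=2\sigma-1$. Let $R(s,s')$ and $R_P(s,s')$ be the averages of $s_vs'_v$ over $V$ and over $P$. For fixed $s,s'$, Hoeffding's inequality gives $\Pr_P(|R_P-R|>\delta)\le2e^{-\delta^2T/2}$. By Markov's inequality, with probability at least $1-2e^{-\delta^2T/4}\ge1-\delta$, the set $P$ satisfies
\begin{equation}
\label{eq:sample}
(\mu\otimes\mu)(|R_P-R|>\delta)\le e^{-\delta^2T/4}.
\end{equation}

Fix such a $P$ and set $\tau:=\delta^2/32$. For $z\in\mathbb{R}^P$, define $\Psi(z):=\log\E_\mu e^{z\cdot s_P}$. Choose $z$ to be a global maximizer of $\Psi(z)-|z|^2/(2\tau)$, and let $\nu_0\propto\mu e^{z\cdot s_P}$. Stationarity gives $z=\tau\bar s$, where $\bar s:=\E_{\nu_0}s_P\in[-1,1]^P$. Maximality gives, for every $x\in\mathbb{R}^P$,
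\[
\log\E_{\nu_0}e^{x\cdot(s_P-\bar s)}=\Psi(z+x)-\Psi(z)-x\cdot\bar s\le|x|^2/(2\tau).
\]
Hence $\nu_0(|a\cdot(s_P-\bar s)|>\delta T)\le2e^{-\tau\delta^2T/2}$ for each $a\in[-1,1]^P$. With $q:=|\bar s|^2/T$, we have
\[
T(R_P-q)=s'_P\cdot(s_P-\bar s)+\bar s\cdot(s'_P-\bar s),
\]
and so $(\nu_0\otimes\nu_0)(|R_P-q|>2\delta)\le4e^{-\delta^4T/64}$.

Since $|z_v|\le\tau$, the density of $\nu_0\otimes\nu_0$ with respect to $\mu\otimes\mu$ is at most $e^{4\tau T}=e^{\delta^2T/8}$. Let $w_v$ be the multiple of $1/T$ nearest to $e^{2z_v}$. Then $\nu\le O(1)\,\nu_0$. Together with \eqref{eq:sample}, this yields
\[
(\nu\otimes\nu)(|R-q|>3\delta)=O(e^{-\delta^4T/64})\le(\delta/2)^K .
\]
Because $|R-q|\le2$, the $L^j(\nu\otimes\nu)$ norm of $R-q$ is at most $4\delta$ for $j\le K$.

The left side of \eqref{eq:moments} is the $j$-th moment under $\nu\otimes\nu$ of
\[
\frac1{|V|}\sum_v(\sigma_v-m_v)(\sigma'_v-m_v)=\frac14\,\E_{t,t'\sim\nu}\bigl[R(s,s')-R(s,t')-R(t,s')+R(t,t')\bigr].
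\]
Subtract $q$ from each of the four overlaps. The inequalities of Jensen and Minkowski now bound the $L^j$ norm by $4\delta$.
\end{proof}

\subsection{Changing activities without revealing them}
In a \emph{weighted graph}, each vertex has its own rational activity, of any sign, which replaces $\lambda$ in the definition of $Z$. A vertex is \emph{ordinary} if its activity is $\lambda$, and a graph is ordinary if all of its vertices are.

A rooted weighted tree has a \emph{vector} $(Z_0,Z_1)$, where $Z_i$ sums the terms in which the root has spin $i$. If $Z_0\ne0$, its \emph{ratio} is $Z_1/Z_0$. To \emph{graft} the tree at a vertex $v$, identify the root with $v$ and give $v$ the activity of the root. Up to the known factor $Z_0$, this has the same effect as setting the activity of $v$ equal to the ratio. Trees are commonly used in this way in worst-case reductions \citep{bggs}.

\begin{defn}
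A \emph{port} is a path $p_0p_1p_2p_3p_4$ with activities $(w_0,-\beta^2,w_2,-\beta^2,w_4)$. Its \emph{matrix} lists its partition functions for the four choices of spins on $p_0$ and $p_4$. A $2\times2$ matrix is \emph{generic} if its entries and its determinant are non-zero.
\end{defn}

\begin{fact}
\label{fact:port}
Set $J_1:=\beta(1-\beta\gamma)$ and $J_2:=1-\beta^2\gamma^2$, both non-zero. If $X$ is generic, then the port with
\[
w_0=\frac{J_1X_{10}}{J_2X_{00}},\qquad w_2=\frac{J_1^2X_{01}X_{10}}{J_2^2\det X},\qquad w_4=\frac{J_1X_{01}}{J_2X_{00}}
\]
has matrix $X/\theta$, where $\theta:=X_{00}/(J_1^2w_2)$.
\end{fact}

\begin{proof}
We have $B\diag(1,-\beta^2)B=\left(\begin{smallmatrix}0&J_1\\J_1&J_2\end{smallmatrix}\right)$. So the matrix of the port is
\[
\diag(1,w_0)\begin{pmatrix}J_1^2w_2&J_1J_2w_2\\J_1J_2w_2&J_1^2+J_2^2w_2\end{pmatrix}\diag(1,w_4),
\]
and substitution gives the result.
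\end{proof}

Next we realize a long arithmetic progression exactly, using small trees with only a bounded number of altered activities. The step involving quotients of differences is borrowed from the sum-product literature \citep{bkt}.

\begin{lemma}
\label{lem:trees}
There is a constant $c$ such that the following trees exist for every $j\ge1$. All of them have degrees at most $c$ and order at most $cj$.
\begin{enumerate}
\item Ordinary rooted trees $Y_x$, for $x\in\{0,1\}^j$, of equal order and with distinct ratios.
\item Weighted rooted trees $D_\kappa(y)$ with ratio $\kappa y$, for $y\in[2^j]$ and rational $\kappa\ne0$. The underlying tree does not depend on $\kappa$, and its order does not depend on $y$. All vertices are ordinary except those of the \emph{core}, a weighted subtree which contains the root, has at most $c$ vertices, and does not depend on $y$.
\end{enumerate}
They can be constructed in time polynomial in $2^j$ and the length of $\kappa$.
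\end{lemma}

\begin{proof}
Set $V_0:=\diag(1,\lambda)$ and $V_1:=\diag(\beta+\lambda,\lambda(1+\gamma\lambda))$. These are not proportional, because the system is biased. Placing a new root with $i\in\{0,1\}$ extra leaves above the old root multiplies the vector of a tree by $V_iB$. The matrices $V_0B$ and $V_1B$ are invertible and non-negative, and their squares are positive. They have no common positive eigenvector. By the Perron--Frobenius theorem, there is a constant $k$ for which $(V_0B)^k$ and $(V_1B)^k$ map the positive quadrant into disjoint cones. The same is then true of
\[
U_0:=(V_0B)^k(V_1B)^k\qquad\text{and}\qquad U_1:=(V_1B)^k(V_0B)^k .
\]
These two operations add equally many vertices, and $\det U_0=\det U_1$.

Apply $U_{x_1}\cdots U_{x_j}$ to a single vertex to get $Y_x$, and to a root with one leaf to get $Y'_x$. Let $(Z_0,Z_1)$ and $(Z'_0,Z'_1)$ be their vectors, and let $r_x,r'_x>0$ be their ratios. Cancelling the common prefix of two words shows that the $r_x$ are distinct. This proves (1).

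The number $q:=Z_0Z'_1-Z_1Z'_0$ is non-zero and independent of $x$. Choose integers $Q,X=2^{O(j)}$ such that $QZ_0Z'_0$ and $QZ_1Z'_0$ are integers in $[1,X)$ for all $x$. The integer
\begin{equation}
\label{eq:integer}
QZ_0Z'_0+X\cdot QZ_1Z'_0=Qq\,\frac{1+Xr_x}{r'_x-r_x}
\end{equation}
determines $r_x$. So these numbers form a set $\mathcal A_0$ of $2^j$ positive integers, each at most $2^{O(j)}$.

Suppose that some $y_i\in[2^j]$ is not a quotient of two differences of elements of $\mathcal A_i$. Then the sums $a+y_ia'$ with $a,a'\in\mathcal A_i$ are distinct, and we let them form $\mathcal A_{i+1}$. We have $|\mathcal A_i|=2^{2^ij}$ and $\max\mathcal A_i\le2^{O(j)}(1+2^j)^i$, so this process stops after a bounded number of steps. At that point every $y\in[2^j]$ is a quotient of two differences.

By \eqref{eq:integer}, there is therefore a single arithmetic expression of bounded size, with rational constants, which takes the value $\kappa y$ when its inputs are suitable ratios. Each input is always of the form $r_x$ or always of the form $r'_x$, and only the words $x$ depend on $y$. No subexpression vanishes. Using $r\pm r'=r'(r/r'\pm1)$ and duplicating subexpressions, rewrite it in terms of products and the maps $r\mapsto ar$, $r\mapsto1/r$ and $r\mapsto r\pm1$.

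It remains to realize these operations on trees. When we merge two vertices, we multiply their activities. Merging the roots of two trees multiplies their ratios. Each of the three maps is induced by an invertible matrix, and every invertible matrix is a product of two generic ones. To apply a generic matrix up to a scalar, merge the root with the vertex $p_4$ of the port from Fact~\ref{fact:port}, and make $p_0$ the root. The ports and the roots of the input trees form the core.
\end{proof}

As in \citet{cps}, we interpolate from unreliable values by list decoding. Given $L'\ge L^2$ points of $\mathbb{Q}^2$ with distinct first coordinates, where $L$ is large, the algorithm of \citet{sudan} lists all polynomials of degree at most $L$ which pass through at least $2\sqrt{LL'}$ of them. It solves a linear system and factors a bivariate polynomial, so it runs in polynomial time over $\mathbb{Q}$ \citep{kaltofen}.

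\begin{lemma}
\label{lem:decode}
Let $g$ be a random rational polynomial of degree at most $L$. Suppose that we are given values at $L'\ge L^2$ distinct points, and that the expected fraction which agree with $g$ is $\pi$. Then we can find $g$ in polynomial time with probability at least $\pi-o(1)$ as $L\to\infty$.
\end{lemma}

\begin{proof}
List the polynomials which agree with at least $L'L^{-1/4}$ values. Any two share at most $L$ points, so by inclusion--exclusion there are at most $2L^{1/4}$ of them. Choose a point uniformly and output a listed polynomial through it, if there is one. Let $\phi$ be the fraction of correct values. If $\phi\ge L^{-1/4}$, then $g$ is listed, and with probability at least $\phi-2L^{5/4}/L'$ it is the only listed polynomial through the chosen point. Taking expectations gives the result.
\end{proof}

The next proposition combines interpolation \citep{valiant} with the random curves of \citet{lipton}. It is essential that $\mathcal Y_L$ depends neither on the desired activities nor on their precision $k$.

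\begin{prop}
\label{prop:hide}
There is a constant $c_1$ and, for every large $L$, an efficiently samplable distribution $\mathcal Y_L$ on $L$-tuples of ordinary rooted trees with the following properties. The trees have degrees at most $c_1$ and a common order, which depends only on $L$ and is at most $c_1\log L$.

Fix $k\ge1$. Let $G$ be a random weighted graph with a list of at most $L$ distinct vertices $v_i$, and let $w_i=b_i/b_0$ for random integers $b_0,b_1,\dots$ of absolute value less than $L^k$. Let $G[w]$ be obtained by giving $v_i$ the activity $w_i$. Let $G[\mathbf Y]$ be obtained by grafting the $i$-th tree of $\mathbf Y$ at $v_i$. Suppose that an algorithm finds $Z(G[\mathbf Y])$ with probability $\pi$ when $\mathbf Y\sim\mathcal Y_L$ is independent of $(G,w)$. Then, in polynomial time with calls to this algorithm, we can find $Z(G[w])$ with probability at least $\pi-o(1)$.
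\end{prop}

\begin{proof}
Use Lemma~\ref{lem:trees} with $j:=\lceil\log_2(3L^5)\rceil$. Draw independent uniform integers $a_1,\dots,a_L\in(L^5,2L^5]$. For each core vertex $z$, draw an independent uniform word $x(z)\in\{0,1\}^j$, to be used for all $i$. The $i$-th tree is $D_\kappa(a_i)$ with $Y_{x(z)}$ grafted at every core vertex $z$. It is ordinary and does not depend on $\kappa$. This defines $\mathcal Y_L$.

The number $Z(G[w])$ has a known denominator of polynomial length. So we can choose $\kappa>0$ of polynomial length, depending only on $(G,w)$, such that $Z(G[w])$ is recovered by rounding $Z(G[w+\kappa a])$, for every $a$ as above.

Graft $D_\kappa(a_i)$ at each $v_i$, and regard the common activity of the copies of a core vertex $z$ as a variable. The partition function has degree at most $L$ in each of these boundedly many variables. Up to a known factor, $Z(G[\mathbf Y])$ is its value at the point $(r_{x(z)})_z$, which is uniform on a grid with side $2^j$. Apply Lemma~\ref{lem:decode} to one variable at a time, each time evaluating at the true activity of $z$ while the later variables remain random. This gives an algorithm which finds $Z(G[\kappa a])$ with probability at least $\pi-o(1)$.

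Write $b_i=\sum_{l=0}^{k-1}b_{il}L^l$ with integers $|b_{il}|<L$, and set
\[
a_i(t):=a_i+\sum_{l=0}^{k-1}b_{il}t_l .
\]
For each $t\in[L^2]^k$, every $a_i$ is shifted by at most $kL^3$. So, given $(G,w)$, the laws of $a(t)$ and $a$ are within total variation distance $k/L$. We can therefore find $Z(G[\kappa a(t)])$ with probability at least $\pi-o(1)$. This function has degree at most $L$ in each $t_l$. After $k$ more applications of Lemma~\ref{lem:decode}, we obtain its value at $t_l=L^l/(\kappa b_0)$, which is $Z(G[w+\kappa a])$.
\end{proof}

\subsection{Hiding the construction in $G(n,d/n)$}
Let $H$ be a loopless directed multigraph with degrees at most $\Delta$, at most $N$ vertices and at most $N$ edges. Set $p:=d/n$.

\begin{defn}
\label{def:scaffold}
A \emph{block} is a path of four edges, which will serve as a port, followed by a path of $\ell$ edges, called a \emph{segment}. The \emph{frame} is obtained by replacing each edge of $H$, from tail to head, with a \emph{wire} of $r$ consecutive blocks. The interior vertices of segments are \emph{open}, and the other vertices of the frame are \emph{sites}.

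A \emph{scaffold} $\Pi$ consists of the frame with a tree of order at most $c_1\log N^2$ grafted at each site, together with $T$ separate rooted trees of order at most $c_1\log T$. All of these trees have degrees at most $c_1$. The roots of the separate trees are \emph{pins}. A vertex of $\Pi$ which is neither open nor a pin is \emph{private}.

The graph $G(n,p;\Pi)$ is formed by placing $\Pi$ in $[n]$ by a uniformly random injection, and then adding each remaining pair with no private end independently with probability $p$.
\end{defn}

\begin{lemma}
\label{lem:plant}
There is a constant $c_2\ge 7$ with the following property. If
\[
\ell=\lceil c_2\log N\rceil,\qquad r=\lceil\log n/\log N\rceil\le N,\qquad N\le T\le n^{1/c_2},
\]
then the total variation distance between $G(n,p;\Pi)$ and $G(n,p)$ tends to $0$ as $N\to\infty$, uniformly over all scaffolds.
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $c_2$. For large $N$, the scaffold has $u\le T^3$ vertices, so $u^2=o(n)$. It suffices to show that the likelihood ratio $\mathcal L$ satisfies $\E\mathcal L^2\le1+o(1)$ under $G(n,p)$.

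Write $\mathcal L$ as the average of the ratios $\mathcal L_\varphi$ for fixed injections $\varphi$. The expectation $\E[\mathcal L_\varphi\mathcal L_{\varphi'}]$ is a product over pairs of vertices. A pair contributes $1/p$ if both injections force it to be an edge, $1/(1-p)$ if both force it to be a non-edge, and at most $1$ otherwise. Suppose that there are $m$ common edges and $y$ common private vertices. At most $ny+u^2$ pairs are forced to be non-edges by both, so the product is at most $(1+o(1))p^{-m}e^{2dy}$.

Pull back the common edges, their ends and the common private vertices by $\varphi$. This gives a subgraph $Q\subseteq\Pi$ with an injective homomorphism $\iota=\varphi'^{-1}\varphi$ from $Q$ to $\Pi$. A given pair $(Q,\iota)$ arises with probability at most $(1+o(1))n^{-|V(Q)|}$. Let $y(Q)$ count the private vertices of $Q$. Splitting into components gives
\begin{equation}
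\label{eq:second}
\E\mathcal L^2\le(1+o(1))\exp\Bigl(\ \sum_{(Q,\iota):\ Q\text{ connected}}n^{-|V(Q)|}\,p^{-|E(Q)|}\,e^{2dy(Q)}\Bigr).
\end{equation}

Let $Q$ be connected with $m\ge0$ edges. Call a vertex of $Q$ \emph{plain} if it has degree $2$ in $Q$ and both it and its image are open. We bound the number of vertices which are not plain. If $Q$ lies in a separate tree, it has $O(\log T)$ vertices. Otherwise, note that the private vertices outside the separate trees form components of order $O(\log N)$, joined by segments. The graph $Q$ meets at most $1+m/\ell$ of these components. An open vertex of degree less than $2$ in $Q$ ends a path which hangs from a private vertex of $Q$, unless $Q$ lies inside a segment and has at most two such vertices. The same remarks apply to $\iota(Q)$. Hence all but at most
\[
s:=C(\log T+m/c_2)
\]
vertices of $Q$ are plain, for some constant $C$.

To count the pairs $(Q,\iota)$, choose a first vertex and its image, and explore $Q$ breadth first. At each vertex, specify its edges in $Q$ and the images of their other ends. There are boundedly many choices, and there is only one at a plain vertex other than the first. Fix $\eta\in(0,1)$ with $1+\eta<d$. The positions of the non-plain vertices in the exploration can be chosen in at most $\sum_{i\le s}\binom{m+1}{i}\le\eta^{-s}(1+\eta)^{m+1}$ ways. So there are at most $u^2e^{O(s)}(1+\eta)^m$ pairs.

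Deleting one edge from each wire contained in $Q$ leaves a forest. Therefore $g:=m-|V(Q)|+1\le m/(r\ell)$, and $n^g\le e^{m/c_2}$. The term of $(Q,\iota)$ in \eqref{eq:second} is at most $n^{g-1}d^{-m}e^{2ds}$. For some constant $C'$, the whole sum is thus at most
\[
\frac{T^{C'}}{n}\sum_{m\ge0}\Bigl(\frac{(1+\eta)e^{C'/c_2}}{d}\Bigr)^m ,
\]
which is $o(1)$ when $c_2$ is large enough.
\end{proof}

\section{Complexity of computing $Z$ on $G(n,d/n)$}
\label{sec:main}

We now have everything needed for the main result.

\begin{thm}
\label{thm:main}
Fix a biased two-spin system and $d>1$. Then $Z$ is easy on average at degree $d$ if and only if $\sP\subseteq\FPp$.
\end{thm}

\begin{proof}
After denominators are cleared, $Z$ is in \#P. This gives one direction. For the other, suppose that circuits of polynomial size find $Z(G(n,d/n))$ with probability at least $\epsilon$. By Lemma~\ref{lem:gap} and Fact~\ref{fact:cubic}, it suffices to give a procedure which, for any cubic $f$ with $\avg(f)\neq0$, finds $\avg(f)$ to within $|\avg(f)|/3$ with probability at least $\epsilon-o(1)$.

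Take $H$, $h$ and $A_e$ from Lemma~\ref{lem:robust}. Let $N$ be a polynomial in the input length which bounds $|V(H)|$ and $|E(H)|$. With an integer $c_3\ge2$ to be fixed in Claim~\ref{cl:segments}, set, in this order,
\begin{gather*}
\ell:=\lceil c_2\log N\rceil,\qquad\Gamma:=N^{c_3},\qquad\rho:=\Gamma^{-3},\qquad K:=N^3,\qquad\delta:=\rho^2N^{-4},\\
T:=\lceil K\delta^{-5}\rceil,\qquad n:=\lceil T^{c_2}\rceil,\qquad r:=\lceil\log n/\log N\rceil .
\end{gather*}
Then $n=N^{O(1)}$ and $r=O(1)$. For large $N$, the frame has at most $N^2$ vertices.

We will graft trees from $\mathcal Y_{N^2}$ at the sites and trees from $\mathcal Y_T$ at the pins. The orders of these trees are known in advance. Let $n'=n-o(n)$ be the number of vertices left when the frame and the non-root vertices of these trees are subtracted from $n$. Let the \emph{bulk} be a graph $W\sim G(n',p)$, and let the pins be a uniformly random $T$-subset $P$ of its vertices.

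Apply Lemma~\ref{lem:tilt} to the Gibbs measure of $W$. Whp it supplies numbers $w_v$; otherwise take $w_v=1$. The resulting measure $\nu$ is the Gibbs measure of the weighted graph $W^*$ in which each pin $v$ has activity $\lambda w_v$. For every $n'\in[n/2,n]$, the advice contains one sample of
\[
W,\quad P,\quad(w_v)_{v\in P},\quad(m_v)_{v\in V(W)},\quad Z(W^*).
\]
These have polynomial length, and their distribution does not depend on $f$. The advice also gives $p$ to within $2^{-n}$, an error which we ignore.

Form $G_0$ from the frame and the bulk by joining each open vertex to each bulk vertex independently with probability $p$. Call these edges \emph{links}. Let link $i$ have bulk end $v_i$, and give it an indeterminate $\xi_i$, which stands for $\sigma_{v_i}-m_{v_i}$. For an open vertex $u$, let $\Lambda_u$ be the diagonal matrix with entries
\[
\Lambda_u(x,x):=\lambda^x\prod_{\text{links $i$ at }u}\bigl(B(x,0)(1-m_{v_i}-\xi_i)+B(x,1)(m_{v_i}+\xi_i)\bigr).
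\]
Summing over the interior vertices $u_1,\dots,u_{\ell-1}$ of a segment gives the matrix
\[
S:=B\Lambda_{u_1}B\cdots\Lambda_{u_{\ell-1}}B .
\]
Let $\bar S$ be its value at $\xi=0$, which the procedure can calculate from the advice. The next four claims control the segments, the bulk, the ports and the queries.

\begin{claim}
\label{cl:segments}
For a suitable constant $c_3$, the following holds whp. There are at most $K$ links, and their bulk ends are distinct. For every segment, the entries of $\bar S^{-1}$ are at most $\Gamma$ in absolute value, and the absolute values of the coefficients of each entry of $S$ sum to at most $\Gamma$.
\end{claim}

\begin{proof}
The constants in this proof do not depend on $c_3$. The expected number of bulk vertices with two links is at most $n(N^2p)^2=o(1)$. The number $t$ of links at a segment is binomial with mean at most $d\ell$. Given the links, the number of edges of $W$ which meet their ends is binomial with mean at most $dt$. By Chernoff's bound and a union bound over at most $N^2$ segments, whp both numbers are $O(\log N)$ for every segment. The coefficient sums are then at most $e^{O(\ell+t)}=N^{O(1)}$.

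Changing the spin of a bulk vertex $v$ from $1$ to $0$ multiplies a positive term of $Z(W^*)$ by at least
\[
\frac1{2\lambda}\Bigl(\frac{\min\{\beta,1\}}{\max\{\gamma,1\}}\Bigr)^{\deg_Wv}.
\]
Hence $1-m_v\ge e^{-O(1+\deg_Wv)}$. Taking the product over the links at the segment, we find
\[
|\det\bar S|=|\beta\gamma-1|^\ell\lambda^{\ell-1}\prod_i\bigl(\beta(1-m_{v_i})+m_{v_i}\bigr)\bigl(1-m_{v_i}+\gamma m_{v_i}\bigr)\ge N^{-O(1)}.
\]
This bounds $\bar S^{-1}$.
\end{proof}

\begin{claim}
\label{cl:bulk}
Whp, every multilinear polynomial $g(\xi)$ satisfies $|\E_\nu g|\le\|g\|$, where we substitute $\xi_i=\sigma_{v_i}-m_{v_i}$.
\end{claim}

\begin{proof}
Condition on the advice, on the number of links at each open vertex, and on the bulk ends being distinct. We may assume that there are at most $K$ links and that \eqref{eq:moments} holds. List the links at each open vertex in random order. Their ends are then within total variation distance $K^2/n'=o(1)$ of independent uniform vertices. By Markov's inequality, the probability that some set $I$ of links has $|\E_\nu\prod_{i\in I}\xi_i|>\rho^{|I|}$ is at most
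\[
o(1)+\sum_{j\ge1}K^j(4\delta)^j\rho^{-2j}=o(1)+\sum_{j\ge1}(4/N)^j=o(1).\qedhere
\]
\end{proof}

\begin{claim}
\label{cl:ports}
Suppose that the conclusions of Claims~\ref{cl:segments} and~\ref{cl:bulk} hold. Then we can compute a rational number $\Theta$ and activities for the sites, with a common denominator and numerators of size $N^{O(1)}$, such that the following is true. If $G^*$ is $G_0$ with these activities at the sites and with activity $\lambda w_v$ at each pin $v$, then
\[
\Bigl|\frac{\Theta\,Z(G^*)}{2^hZ(W^*)}-\avg(f)\Bigr|\le\frac{|\avg(f)|}3 .
\]
\end{claim}

\begin{proof}
Consider a block on the wire of $e$, with segment matrix $S$. Let $A$ be $A_e$ for the first block and the identity for the others. The entries of $X:=A\bar S^{-1}$ are at most $2\Gamma$ in absolute value. Each lies within $2\rho$ of at least three non-zero multiples of $\rho$, so we can round $X$ to a generic matrix with such entries. Its determinant is at least $\rho^2$ in absolute value.

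Apply Fact~\ref{fact:port} to the rounded matrix. The numbers $\theta,w_0,w_2,w_4$ are at most $N^{O(1)}$ in absolute value. Round $w_0,w_2,w_4$ to multiples of $N^{-c_4}$, for a large constant integer $c_4$. Then $X'$, defined as $\theta$ times the matrix of the rounded port, satisfies $\|X'-X\|\le3\rho$. Since $\|\bar S\|\le\Gamma$ and $\|S-\bar S\|\le\rho\Gamma$,
\[
\|X'S-A\|\le\|(X'-X)\bar S\|+\|X'(S-\bar S)\|\le6\rho\Gamma+6\rho\Gamma^2\le12/\Gamma .
\]
Let $M_e$ be the product of the $r$ matrices $X'S$ along the wire. As $r=O(1)$ and $\Gamma\ge N^2$, we have $\|M_e-A_e\|\le1/(200N)$ for large $N$.

Give each port its rounded activities. A vertex of $H$ receives the product of the numbers $w_0$ of the at most $\Delta$ ports which begin there, an empty product being $1$. Let $\Theta$ be the product of all the numbers $\theta$. Summing first over the frame and then over the bulk gives
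\[
\Theta\,Z(G^*)=Z(W^*)\,\E_\nu Z_H(M).
\]
Each $\xi_i$ belongs to a single link, so $Z_H(M)$ is multilinear. Apply Claim~\ref{cl:bulk} to $2^{-h}Z_H(M)-\avg(f)$ and use Lemma~\ref{lem:robust}.
\end{proof}

If this computation does not produce activities of the stated size, give every site the activity $1$, so that $G^*$ is always defined.

\begin{claim}
\label{cl:queries}
We can find $Z(G^*)$ in polynomial time with probability at least $\epsilon-o(1)$.
\end{claim}

\begin{proof}
Draw $\mathbf Y\sim\mathcal Y_{N^2}$ and $\mathbf Y'\sim\mathcal Y_T$ independently of each other and of everything else. Graft them at the sites and at the pins of $G_0$, and relabel the $n$ vertices at random. Given $\mathbf Y$ and $\mathbf Y'$, the frame and the trees form a scaffold $\Pi$. The relabeled graph has the law of $G(n,p;\Pi)$, conditioned on no pair of open vertices being added. This condition fails with probability at most $N^4p=o(1)$. By Lemma~\ref{lem:plant}, the assumed circuit, which we include in the advice, finds the partition function of this graph with probability at least $\epsilon-o(1)$.

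Apply Proposition~\ref{prop:hide} at the pins with $L=T$, treating the trees $\mathbf Y$ as part of the graph. This replaces $\mathbf Y'$ with the activities $\lambda w_v$. Apply it again at the sites with $L=N^2$. This replaces $\mathbf Y$ with the activities from Claim~\ref{cl:ports}. Each application loses $o(1)$ in probability.
\end{proof}

With probability at least $\epsilon-o(1)$, we find $Z(G^*)$ and the conclusion of Claim~\ref{cl:ports} holds. Then $\Theta Z(G^*)/(2^hZ(W^*))$ is the required approximation of $\avg(f)$.
\end{proof}

Together with Fact~\ref{fact:easy}, the theorem locates the threshold for independent sets.

\begin{cor}
Assume that the polynomial hierarchy does not collapse. Then a randomized polynomial time algorithm can count the independent sets of $G(n,d/n)$, with success probability bounded away from zero, if and only if $d\le1$.
\end{cor}

\section{Complexity result for diluted spin glasses}
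\label{sec:glass}

Fix positive rational numbers $\beta\ne1$ and $\lambda\ne1$. In the $\pm J$ model of \citet{vb} with an external field, each edge of $G(n,d/n)$ independently receives one of the matrices
\[
B_+=\begin{pmatrix}\beta&1\\1&\beta\end{pmatrix},\qquad B_-=\begin{pmatrix}1&\beta\\\beta&1\end{pmatrix}
\]
with equal probability, and every vertex has activity $\lambda$. The signs are part of the input. This is a sparse counterpart of the model of \citet{gk}, in which each coupling is a single bit.

\begin{thm}
For every $d>1$, the partition function of this model is easy on average at degree $d$ if and only if $\sP\subseteq\FPp$.
\end{thm}

\begin{proof}
The system $(\beta,\beta,\lambda)$ is biased. Repeat the proof of Theorem~\ref{thm:main} with $B_+$ on the edges of all ports and grafted trees, and with independent random signs on the segments, the links and the bulk. Three steps need comment.

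Proposition~\ref{prop:hide} does not depend on the edge matrices of $G$, since $Z$ is affine in each activity.

In Lemma~\ref{lem:plant}, a common edge still contributes $1/p$, unless both injections prescribe its sign, in which case it contributes $2/p$. Such an edge has a private end. So each term in \eqref{eq:second} grows by a factor $e^{O(s)}$, which changes only the constant $C'$.

In Claim~\ref{cl:segments}, both edge matrices have determinant $\pm(\beta^2-1)$, and at $\xi=0$ every link factor lies between $\min\{\beta,1\}$ and $\max\{\beta,1\}$. So the bounds on $S$ and $\bar S^{-1}$ remain valid.
\end{proof}

\section{Conclusion}
Unless $\sP\subseteq\FPp$, exact calculation of a biased two-spin partition function on $G(n,d/n)$ becomes hard precisely when the giant component appears. It is hard at all larger degrees, including those at which approximation is known to be easy.

Two questions remain. The first concerns the surface $\beta+\lambda=1+\gamma\lambda$, which contains the Ising model without a field. There all ordinary trees have the same ratio, and our method does not apply. The second is whether the advice can be removed, so that hardness for uniform algorithms would follow from $\mathrm{P}^{\#\mathrm{P}}\ne\mathrm{BPP}$. The main obstacle is that we do not know how to find the field in Lemma~\ref{lem:tilt} efficiently.

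\end{document}
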